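\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\ddb}{i\partial\bar\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}

\title{\textbf{Gauntlett--Kim metrics and scalar-flat K\"ahler divisors}}
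\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence problem for Gauntlett--Kim metrics, namely K\"ahler metrics of positive scalar curvature solving the sixth-order Box equation of supergravity. We solve it on every compact K\"ahler orbifold $S$ with a circle action fixing a divisor $D$ such that $c_1(S)=2[D]$. In any dimension, a K\"ahler class of $S$ contains a Gauntlett--Kim metric if and only if its restriction to $D$ contains a scalar-flat K\"ahler metric. The proof identifies the Box equation with a singular Monge--Amp\`ere equation for which $D$ behaves as a boundary. We obtain new $AdS_3\times Y_7$ backgrounds, and threefolds with no solution although the cohomological, Futaki and Matsushima obstructions all vanish.
\end{abstract}

\tableofcontents

\section{Introduction}

A K\"ahler metric is a \emph{Gauntlett--Kim metric} if its scalar curvature $R$ is positive and satisfies the \emph{Box equation}
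\begin{equation}\label{intro:box}
\Box R=\tfrac12R^2-|\Ric|^2,
\end{equation}
where $\Box$ is the Riemannian Laplacian. In complex dimensions $3$ and $4$ such a metric determines a supersymmetric solution $AdS_3\times Y_7$ of type IIB supergravity, respectively $AdS_2\times Y_9$ of eleven-dimensional supergravity \cite{Kim,KP}. Here $Y$ is a circle bundle whose curvature is a multiple of the Ricci form. The theory in arbitrary dimension was set up in \cite{GK}, and in dimension $2$ the equation arises from Bismut--Hermitian--Einstein threefolds \cite{ABLS}.

Couzens, Gauntlett, Martelli and Sparks \cite{CGMS} computed the central charge of a solution from cohomological data, assuming that the solution exists. They left open the problem of deciding when it does. Explicit solutions come from products and from separation of variables \cite{GKW,ALL}. Apostolov, Lahdili and Lee \cite{ALL} found obstructions of Futaki and Matsushima type. With Rochon \cite{ALLR} they constructed solutions by gluing, on crepant resolutions and on blow-ups of threefolds, and obtained infinitely many topological types of $Y_7$. Gluing only reaches classes close to a degenerate one. To our knowledge, in dimension at least three no necessary and sufficient condition is known, except where an ansatz reduces \eqref{intro:box} to ordinary differential or algebraic equations.

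A different approach is suggested by Brienza's work on generalized K\"ahler threefolds \cite{Br}. She considers a non-negative Hamiltonian $F$ of a holomorphic Killing field such that the Ricci form satisfies
\begin{equation}\label{intro:RH}
\rho=-dd^c\log F\qquad\text{on }\{F>0\}.
\end{equation}
She proves that this \emph{Ricci--Hamiltonian equation}, which has order two in the potential, implies \eqref{intro:box} in every dimension \cite[Proposition 5.1]{Br}. She then uses it on surfaces, with $R>0$ as an additional hypothesis. We use her observation to settle the existence problem on the following spaces.

\begin{defn}\label{def:adm}
An \emph{admissible pair} $(S,D)$ consists of a compact connected K\"ahler orbifold $S$ of complex dimension $n\ge2$, with a nontrivial holomorphic circle action, and a connected complex suborbifold $D$ of codimension one, fixed pointwise, such that $c_1(S)=2[D]$ in $H^2(S,\R)$.
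\end{defn}

These are the only compact spaces on which \eqref{intro:RH} can hold with $R>0$ (Remark \ref{rmk:only}). Every compact K\"ahler manifold $D$ occurs, as the divisor at infinity in $\PP(\mathcal O\oplus K_D)$. Our main result is the following.

\begin{thm}[cf.\ Section \ref{sub:proof}]\label{thm:main}
Let $(S,D)$ be an admissible pair and $\alpha$ a K\"ahler class on $S$. Then $\alpha$ contains a Gauntlett--Kim metric if and only if $\alpha|_D$ contains a scalar-flat K\"ahler metric. More precisely:
\begin{enumerate}
\item every Gauntlett--Kim metric in $\alpha$ becomes circle-invariant after an automorphism isotopic to the identity;
\item an invariant K\"ahler metric is Gauntlett--Kim if and only if it solves \eqref{intro:RH}, where $F$ is the Hamiltonian vanishing on $D$;
\item restriction to $D$ is a bijection from the invariant Gauntlett--Kim metrics in $\alpha$, modulo the complexified circle action, to the scalar-flat K\"ahler metrics in $\alpha|_D$.
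\end{enumerate}
\end{thm}

For smooth $D$, the existence of a scalar-flat metric is characterized by the coercivity of the Mabuchi energy \cite{CC}, once $c_1(D)\cdot\alpha^{n-2}=0$. Thus on admissible pairs the Box equation is governed by the stability theory of constant scalar curvature metrics in one dimension less.

\medskip\noindent
\textbf{From order six to order two.} Parts (1) and (2) rest on two integral identities. The first gives a Matsushima theorem in every dimension (Proposition \ref{prop:matsushima}). The second reverses Brienza's implication: on an admissible pair, \eqref{intro:box} and $R>0$ force \eqref{intro:RH} (Theorem \ref{thm:identity}). In the other direction, \eqref{intro:RH} forces $R>0$ (Proposition \ref{prop:positive}).

\medskip\noindent
\textbf{The divisor as a boundary.} Equation \eqref{intro:RH} can be written as $\omega^n=F^2\mu$, for a volume form $\mu$ with a pole along $D$. The weight $F^{-2}$ is not integrable, so the theory of weighted Monge--Amp\`ere equations with smooth positive weights \cite{BWN,HL} does not apply. In fact the metric on $D$ can be prescribed freely, although $D$ has real codimension two.

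\begin{thm}[cf.\ Theorem \ref{thm:dirichlet}]
Every K\"ahler metric $\omega_D\in\alpha|_D$ is the boundary value of a solution of $\omega^n=F^2\mu$ on $S\setminus D$. The solution extends smoothly across $D$ if and only if $\omega_D$ is scalar-flat.
\end{thm}

The scalar curvature of $\omega_D$ plays the role of Fefferman's obstruction \cite{Fe} for the K\"ahler--Einstein metric of a pseudoconvex domain. Our function spaces are modelled on those of Cheng and Yau \cite{CY}.

\medskip\noindent
\textbf{Applications.} Theorem \ref{thm:main} gives both existence and non-existence.

\begin{cor}[cf.\ Examples \ref{ex:RS} and \ref{ex:BdB}]\label{cor:intro}
\leavevmode
\begin{enumerate}
\item For every $b\ge11$ there is a supersymmetric solution $AdS_3\times Y_7$ in which $Y_7$ is a simply connected $S^3$-bundle over a rational surface, with $b_2(Y_7)=b$.
\item There is a smooth projective threefold with a K\"ahler class $\alpha$ containing no Gauntlett--Kim metric, although $c_1^2\cdot\alpha=0$, the Futaki invariant vanishes and the automorphism algebra is reductive. For another complex structure with the same Chern classes, $\alpha$ does contain such a metric.
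\end{enumerate}
\end{cor}

\medskip\noindent
\textbf{Further remarks.} For $n=2$ the divisor must be flat, and one solution of \eqref{intro:RH} on a resolved orbifold is announced in \cite{Br} (cf.\ Example \ref{ex:CY}). For $n=3$, local Monge--Amp\`ere reductions of \eqref{intro:box} are known to physicists in the presence of extra supersymmetry \cite{Bub,CMS}; see \cite{CLS} for recent work. We expect our threefolds to belong to that class, but we neither prove nor use this. We make no claim about spaces that are not admissible. In particular, the general toric case of the existence problem is not treated here.

\section{Conventions and notation}

Local computations on an orbifold take place in uniformizing charts. Let $\omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k$ be a K\"ahler metric.

\begin{itemize}
\item We write $dd^c=2\ddb$, $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$, $\rho=-\ddb\log\det g$ and $r=\tr_\omega\rho$. Thus $\Box=2\Delta$ and $R=2r$.
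\item For real $1$-forms, $\langle\beta,\gamma\rangle=\Rea(g^{j\bar k}\beta_j\gamma_{\bar k})$ and $\dv\beta=\Rea(g^{j\bar k}\nabla_{\bar k}\beta_j)$. The Ricci tensor acts on them as an endomorphism $\Ric$. The norm $|\rho|^2$ is the sum of the squares of the $n$ eigenvalues of $\rho$.
\item Equation \eqref{intro:box} then reads $\B=0$, where
\[
\B=\B(\omega):=2\Delta r-r^2+|\rho|^2 .
\]
\item In tensor computations we use a unitary frame and sum over repeated indices. For a function $\chi$, the Ricci and Bianchi identities give
\begin{align}
\nabla_j\chi_{\bar j\bar k}&=(\Delta\chi)_{\bar k}+\rho_{l\bar k}\chi_{\bar l},\label{eq:ricci}\\
\dv\big((r-\Ric)d\chi\big)&=r\Delta\chi-\langle\rho,\ddb\chi\rangle.\label{eq:bianchi}
\end{align}
\item Integrals are taken with respect to $\omega^n/n!$.
\end{itemize}

\section{Preliminaries and general setting}

Fix an admissible pair $(S,D)$ and put $S_+=S\setminus D$. \emph{Invariant} means invariant under the circle.

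\subsection{The Hamiltonian and the singular volume form}

Linearizing the action, we find holomorphic coordinates $(z,w^1,\dots,w^{n-1})$ around each point of $D$ in which $D=\{z=0\}$ and the circle rotates $z$. We normalize the holomorphic generator $V$ so that $V=z\partial_z$, and we put $s=|z|^2$. Smooth invariant functions are smooth functions of $(s,w)$ by Whitney's theorem \cite{Wh}, and $V$ acts on them as $s\partial_s$. Let $\lambda_t$ be the flow of $\Rea V$, so that $s\circ\lambda_t=e^ts$. Near $D$ the limit $\pi=\lim_{t\to-\infty}\lambda_t$ is the projection $(z,w)\mapsto w$.

Let $\omega$ be an invariant K\"ahler metric. Since the action has fixed points, it has a Hamiltonian $F$, which we normalize by
\[
\iota_V\omega=i\bar\partial F,\qquad F|_D=0 .
\]
Near $D$ the function $F/s$ is smooth and positive. A Hamiltonian of a circle action has only one component of local minima \cite{At,LT}, so $F>0$ on $S_+$. The form $\ddb\log F$ extends smoothly from $S_+$ to $S$.

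For an invariant function $\chi$ we have $\langle dF,d\chi\rangle=V\chi$, and the Hamiltonian of $\omega+\ddb\chi$ is $F+V\chi$. Put $H=VF=|V|^2$. Then $H/F$ is smooth and equals $1$ on $D$. Since $\mathcal L_V\omega=\ddb F$,
\begin{equation}\label{eq:flow}
\lambda_T^*\omega=\omega+\ddb\int_0^TF\circ\lambda_t\,dt .
\end{equation}

The condition $c_1(S)=2[D]$ and the $\partial\bar\partial$-lemma provide a volume form $\mu$ on $S_+$ with the following property. In local coordinates, the logarithm of its density is pluriharmonic away from $D$, and is $-2\log s$ plus a pluriharmonic function near $D$. The form $\mu$ is unique up to a constant factor, hence invariant, and we fix it once and for all. After multiplying $z$ by a holomorphic function of $w$, we may assume that
\[
\mu=n!\,s^{-2}\,i\,dz\wedge d\bar z\wedge\textstyle\prod_a i\,dw^a\wedge d\bar w^a .
\]
We call such coordinates \emph{adapted}. The divergence of $V$ with respect to $\mu$ is holomorphic and equals $-1$ near $D$. Therefore
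\begin{equation}\label{eq:weight}
\mathcal L_V\mu=-\mu,\qquad\lambda_t^*\mu=e^{-t}\mu .
\end{equation}

Define a smooth invariant function $\phi$ on $S$ by
\begin{equation}\label{eq:phi}
\omega^n=e^{-2\phi}F^2\mu,\qquad\text{so that}\qquad\rho=2\ddb(\phi-\log F)\ \text{ on }S_+ .
\end{equation}
Thus \emph{\eqref{intro:RH} holds if and only if $\phi$ is constant}. By \eqref{eq:weight}, this constant can be set to zero by pulling back under exactly one $\lambda_t$.

\begin{rmk}\label{rmk:only}
Suppose that a compact connected K\"ahler orbifold with $R>0$ satisfies \eqref{intro:RH}, for some Killing Hamiltonian $F\ge0$, $F\not\equiv0$. Then $F$ has a zero, since otherwise $\int R=0$. The zero set $D$ is a connected complex suborbifold, along which $F$ is a positive Hermitian form in the normal directions to leading order. Since $dd^c\log F$ is bounded, $D$ has codimension one. The Killing flow is then periodic, because it is so on the tangent space at a point of $D$. Finally, the Poincar\'e--Lelong formula gives $c_1(S)=2[D]$.
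\end{rmk}

\subsection{The expansion along $D$}

In adapted coordinates write $\omega=\ddb\psi$ with $\psi=\psi(s,w)$. Then $F=s\psi_s$, and taking a Schur complement gives
\begin{equation}\label{eq:det}
\frac{\omega^n}{F^2\mu}=\frac{(s\psi_s)_s}{\psi_s^2}\,
\det\Big(\psi_{a\bar b}-\frac{s\,\psi_{sa}\psi_{s\bar b}}{(s\psi_s)_s}\Big).
\end{equation}
We denote by $g_D$, $\Delta_D$ and $r_D$ the quantities associated with $\omega|_D$.

\begin{lem}\label{lem:expansion}
Write $\psi=\psi_0+s\psi_1+s^2\psi_2+O(s^3)$. Then $\phi|_D=0$ if and only if $\psi_1=\det g_D$. In that case
\[
2\phi=s\psi_1\,r_D+O(s^2).
\]
In particular, if $\omega$ solves \eqref{intro:RH}, then $\omega|_D$ is scalar-flat.
\end{lem}

\begin{proof}
The first factor in \eqref{eq:det} is
\[
(\psi_1+4s\psi_2)(\psi_1+2s\psi_2)^{-2}+O(s^2)=\psi_1^{-1}+O(s^2).
\]
The second factor is $\det g_D\,\big(1+s\psi_1\Delta_D\log\psi_1+O(s^2)\big)$. It remains to use $\Delta_D\log\det g_D=-r_D$.
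\end{proof}

\section{Gauntlett--Kim metrics on admissible pairs: general theory}

In this section we prove parts (1) and (2) of Theorem \ref{thm:main}.

\subsection{The a priori symmetry}

The following is the analogue of the Lichnerowicz--Matsushima theorem. For $n=2$ see \cite{ALL}, and compare \cite{ALLR}. We include a proof valid in all dimensions.

\begin{prop}\label{prop:matsushima}
Let $\omega$ be a Gauntlett--Kim metric on $S$. Then there is an automorphism $a$, isotopic to the identity, such that $a^*\omega$ is invariant.
\end{prop}

\begin{proof}
Let $\mathcal Lu$ be the derivative of $\B$ at $\omega$ in the direction $\ddb u$. It is a real operator, which we extend complex linearly. For a complex function $u$, set
\[
X=u_{\bar k}\partial_k,\qquad\nu_{\bar k}=\nabla_ju_{\bar j\bar k},\qquad N=\nabla_k\nu_{\bar k}.
\]
We have $\delta g_{j\bar k}=u_{j\bar k}$ and $\delta\rho_{j\bar k}=-(\Delta u)_{j\bar k}$. Using \eqref{eq:ricci} and $\nabla_j\rho_{l\bar k}=\nabla_l\rho_{j\bar k}$, we find
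\begin{align*}
\delta r&=Xr-N,\\
\delta(\Delta r)&=X(\Delta r)-\Delta N+r_{jk}u_{\bar j\bar k}+r_k\nu_{\bar k},\\
\delta|\rho|^2&=X|\rho|^2-2\rho_{k\bar j}\nabla_j\nu_{\bar k}.
\end{align*}
Since $\B=0$, these combine to
\[
\tfrac12\mathcal Lu=-\Delta N+\nabla_j\nabla_k(r\,u_{\bar j\bar k})-\nabla_j(\rho_{k\bar j}\nu_{\bar k}).
\]
Multiply by $\bar u$ and integrate by parts. By \eqref{eq:ricci}, the first and last terms together give $\int|\nu|^2$. Hence
\[
\int_S\bar u\,\mathcal Lu=2\int_S\big(|\nu|^2+r\,|u_{\bar j\bar k}|^2\big).
\]
As $r>0$, we have $\mathcal Lu=0$ if and only if $X$ is holomorphic. Since $\mathcal L$ is real, the space of such $u$ is closed under conjugation.

Let $\mathfrak h$ be the Lie algebra of holomorphic fields with a zero. These are exactly the holomorphic fields of the form $X$ \cite{LS}. Let $G$ be the connected group that they generate, and let $K\subset G$ be the compact connected group of Hamiltonian isometries. We have shown that $\mathfrak h=\mathfrak k\oplus I\mathfrak k$. A nonzero element of $I\mathfrak k$ is a gradient, so it cannot lie in the Lie algebra of a compact group. Therefore $K$ is a maximal compact subgroup of $G$. By the Cartan--Iwasawa--Malcev theorem, our circle is conjugate in $G$ to a subgroup of $K$.
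\end{proof}

\subsection{The Ricci--Hamiltonian equation}

Let $\omega$ be any invariant K\"ahler metric, and define
\[
m:=\Delta\phi+\frac{V\phi}{F}=\frac1F\dv(F\,d\phi).
\]
This function is smooth on $S$, because $V\phi$ is invariant and vanishes on $D$.

\begin{thm}\label{thm:identity}
Every invariant K\"ahler metric on $S$ satisfies
\begin{equation}\label{eq:div}
F\B=2\dv\Big(F\big[\,2\,dm+(\Ric+2m-2r)\,d\phi\,\big]\Big)
\end{equation}
and
\begin{equation}\label{eq:integral}
\int_SFe^\phi\,\B=\frac43\int_SFe^\phi\Big(2m^2+|\phi_{\bar j\bar k}+\phi_{\bar j}\phi_{\bar k}|^2+3r\,|d\phi|^2\Big).
\end{equation}
Consequently \eqref{intro:RH} implies $\B=0$. Conversely, $\B=0$ and $r>0$ imply \eqref{intro:RH}.
\end{thm}

The first consequence is Brienza's identity. The proof of \eqref{eq:div} extends her computation to nonconstant $\phi$.

\begin{proof}
We work on $S_+$. Both sides of \eqref{eq:div} are smooth on $S$, so this suffices. Since $F_{\bar j\bar k}=0$, identity \eqref{eq:ricci} gives
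\begin{equation}\label{eq:RicF}
\Ric\,dF=-d\Delta F .
\end{equation}
Taking the Lie derivative of the first equation in \eqref{eq:phi} along $V$, and the trace of the second, we obtain
\begin{equation}\label{eq:DeltaF}
\Delta F=\frac{2H}F-2V\phi-1,\qquad r=2\Delta\phi-2\Delta\log F .
\end{equation}
Since $\Delta\log F=\Delta F/F-H/F^2$, it follows that
\begin{equation}\label{eq:m}
Fr+\Delta F-1=2Fm .
\end{equation}
By \eqref{eq:bianchi} and \eqref{eq:phi},
\[
r^2-|\rho|^2=2\dv\big((r-\Ric)\,d(\phi-\log F)\big).
\]
Together with \eqref{eq:RicF} and \eqref{eq:m}, this gives
\[
\B=2\dv W,\qquad W:=\frac2F\,d(Fm)-(r-\Ric)\,d\phi .
\]
Next, $\langle dF,W\rangle=2\langle d\log F,d(Fm)\rangle-rV\phi-\langle d\Delta F,d\phi\rangle$. By \eqref{eq:DeltaF} and \eqref{eq:m},
\begin{align*}
2\langle d\log F,d(Fm)\rangle&=\dv(2m\,dF)-Fm\,(2\Delta\phi-r),\\
-\langle d\Delta F,d\phi\rangle&=\dv\big(F(r-2m)\,d\phi\big)-F(r-2m)\Delta\phi .
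\end{align*}
The terms that are not divergences add up to $r(Fm-V\phi-F\Delta\phi)=0$. Thus
\[
\langle dF,W\rangle=\dv\big(2m\,dF+F(r-2m)\,d\phi\big).
\]
Substituting into $F\dv W=\dv(FW)-\langle dF,W\rangle$ proves \eqref{eq:div}.

Multiply \eqref{eq:div} by $e^\phi$ and integrate by parts twice, using $\dv(Fe^\phi d\phi)=Fe^\phi(m+|d\phi|^2)$. We get
\begin{equation}\label{eq:step}
\int_SFe^\phi\B=2\int_SFe^\phi\big(2m^2+2r|d\phi|^2-\langle\Ric\,d\phi,d\phi\rangle\big).
\end{equation}
To eliminate the Ricci term, put $h=e^\phi$ and $\kappa=\log F-\phi$. Then $\ddb\kappa=-\rho/2$ and $\Delta h+\kappa_jh_{\bar j}=hm$. Differentiating the last identity and using \eqref{eq:ricci} gives
\[
e^\kappa(hm)_{\bar k}=\nabla_j\big(e^\kappa h_{\bar j\bar k}\big)-\tfrac32e^\kappa\rho_{j\bar k}h_{\bar j}.
\]
All three terms are smooth on $S$, because $e^\kappa=Fe^{-\phi}$ is. Contract with $h_k$ and integrate by parts. Since $e^\kappa h^2=Fe^\phi$, the result is
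\[
\int_SFe^\phi m^2=\int_SFe^\phi\Big(|\phi_{\bar j\bar k}+\phi_{\bar j}\phi_{\bar k}|^2+\tfrac32\langle\Ric\,d\phi,d\phi\rangle\Big).
\]
Inserting this in \eqref{eq:step} gives \eqref{eq:integral}.

If $\phi$ is constant, then $m=0$ and \eqref{eq:div} gives $\B=0$. If $\B=0$ and $r>0$, then \eqref{eq:integral} gives $d\phi=0$.
\end{proof}

\subsection{Positivity of the scalar curvature}

\begin{prop}\label{prop:positive}
If an invariant K\"ahler metric on $S$ solves \eqref{intro:RH}, then $r\ge2/\max F$. In particular, it is a Gauntlett--Kim metric.
\end{prop}

\begin{proof}
Let $\mathcal Z$ be the zero set of $V$ in $S_+$. It is closed in $S$ and contains the maximum points of $F$. By \eqref{eq:DeltaF} and \eqref{eq:m}, on $\mathcal Z$ we have $\Delta F=-1$ and $r=2/F\ge2/\max F$.

By \eqref{eq:RicF} and \eqref{eq:m}, $\Ric\,dF=d(Fr)$. Hence on $S_+\setminus\mathcal Z$
\[
|\rho|^2\ge\frac{|r\,dF+F\,dr|^2}{H}\ge r^2+\frac{2rF}{H}\langle dF,dr\rangle .
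\]
Since $\B=0$, we obtain
\[
\Delta r+\frac{rF}{H}\langle dF,dr\rangle\le0 .
\]
The function $F/H$ is smooth across $D$, so this inequality holds on $S\setminus\mathcal Z$.

Suppose that $\min r<2/\max F$. Then the set where the minimum is attained is closed and disjoint from $\mathcal Z$. It is also open, by the strong maximum principle. This contradicts the connectedness of $S$.
\end{proof}

\section{The converse construction}

We now start from a K\"ahler class $\alpha$ on $S$ and an arbitrary K\"ahler metric $\omega_D\in\alpha|_D$.

\subsection{The Dirichlet problem}

Near $D$ define $\sigma=s\det g_D$. This function does not depend on the adapted coordinates, because
\[
\sigma\mu=n\,\pi^*\omega_D^{n-1}\wedge i\,dz\wedge d\bar z/s .
\]
The form $\omega_*=\pi^*\omega_D+\ddb\sigma$ is K\"ahler near $D$.

\begin{lem}
There is an invariant K\"ahler metric $\omega_0\in\alpha$ that equals $\omega_*$ near $D$.
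\end{lem}

\begin{proof}
Take an invariant K\"ahler metric $\omega'\in\alpha$, with Hamiltonian $F'$. By \eqref{eq:flow} with $T=-\infty$ and the $\partial\bar\partial$-lemma on $D$, we have $\omega_*=\omega'+\ddb\chi$ near $D$, with $\chi$ smooth and invariant. Fix a small closed invariant neighbourhood of $D$ on which $\omega_*>0$.

For small $\epsilon>0$, the form $\omega'+\epsilon\,\ddb\log F'$ is positive on $S_+$. For large $C$, the function $\epsilon\log F'+C$ exceeds $\chi+1$ near the boundary of the neighbourhood, and it tends to $-\infty$ along $D$. A regularized maximum of this function and $\chi$ is therefore a global potential for the required metric.
\end{proof}

Let $F_0$ be the Hamiltonian of $\omega_0$, so that $F_0=\sigma$ near $D$. Put $f=\log(F_0^2\mu/\omega_0^n)$. By Lemma \ref{lem:expansion},
\begin{equation}\label{eq:f}
f=\sigma\,r_D+O(\sigma^2).
\end{equation}

Cover $D$ by finitely many adapted charts. At a point $(z_0,w_0)$ with $\varrho=|z_0|$ small, the \emph{rescaled chart} is
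\[
(\zeta,\eta)=\big(z/\varrho,\ (w-w_0)/\varrho\big),\qquad\tfrac12<|\zeta|<2,\quad|\eta|<1 .
\]
In these charts $\varrho^{-2}\omega_0$ and $\varrho^{-2}F_0$ are uniformly positive and uniformly bounded with all derivatives. Let $\Lambda^k$ be the Banach space of invariant functions on $S_+$ with uniformly bounded $C^{k,1/2}$ norms in the rescaled charts, and in finitely many fixed charts covering the rest of $S_+$.

Write $\omega_u=\omega_0+\ddb u$ and $F_u=F_0+Vu$. On the open set
\[
\U=\{u\in F_0\Lambda^2:\ \omega_u\ge c\,\omega_0\text{ and }F_u\ge cF_0\text{ for some }c>0\}
\]
we have the smooth map
\[
\M:\U\to\Lambda^0,\qquad\M(u)=\log\frac{\omega_u^n}{\omega_0^n}-2\log\frac{F_u}{F_0}.
\]
Its derivative at $u$ is $L_u=\Delta_{\omega_u}-2F_u^{-1}V$. The equation $\omega_u^n=F_u^2\mu$ is $\M(u)=f$.

\begin{thm}\label{thm:dirichlet}
There is a unique $u\in\U$ with $\M(u)=f$. It is smooth on $S_+$, and it extends smoothly to $S$ if and only if $\omega_D$ is scalar-flat.
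\end{thm}

We solve $\M(u)=\tau f$ for $\tau\in[0,1]$, starting from $u=0$. Solutions are smooth on $S_+$ by elliptic regularity. In the next three lemmas, $u\in\U$ is a solution for some $\tau$, and $C$ denotes constants independent of $u$ and $\tau$.

We shall use the following \emph{comparison principle}: if $u',u''\in\U$ and $\M(u')>\M(u'')$, then $u'\le u''$. Indeed, $u'-u''$ tends to zero along $D$. At a positive maximum we would have $\omega_{u'}\le\omega_{u''}$ and $F_{u'}=F_{u''}$, hence $\M(u')\le\M(u'')$.

Set $T=2\sup|f|+1$. Fix $\delta>0$ such that $\omega_0=\omega_*$ on $\{F_0\le e^{T+1}\delta\}$.

\begin{lem}\label{lem:C0}
The function $q=u/F_0$ satisfies $|q|\le C$, and $e^{-T}\le1+q\le e^T$ on $\{F_0\le e\delta\}$. Moreover
\[
C^{-1}F_0\le F_u\le CF_0,\qquad C^{-1}\omega_0^n\le\omega_u^n\le C\omega_0^n .
\]
\end{lem}

\begin{proof}
Let $u_{\pm}=\int_0^{\pm T}F_0\circ\lambda_t\,dt$. By \eqref{eq:flow} and \eqref{eq:weight},
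\[
\M(u_\pm)=f-f\circ\lambda_{\pm T}\mp T .
\]
Thus $\M(u_+)<\tau f<\M(u_-)$, and the comparison principle gives $u_-\le u\le u_+$. On $\{F_0\le e\delta\}$ we have $u_\pm=(e^{\pm T}-1)\sigma$. This proves the bounds on $q$.

Let $p\in S_+$ satisfy $F_0(p)\le\delta$, and put $\chi(t)=(\sigma+u)(\lambda_tp)$ for $t\le1$. Then $\chi'=F_u\circ\lambda_t$ is increasing, and $e^{t-T}\sigma(p)\le\chi(t)\le e^{t+T}\sigma(p)$. By convexity,
\[
\frac{\chi(0)-\chi(-2T-1)}{2T+1}\le F_u(p)\le\chi(1)-\chi(0).
\]
Hence $F_u$ is comparable with $F_0$ on $\{F_0\le\delta\}$. On $\{F_0\ge\delta\}$, an extremum of $F_u$ is attained either on the boundary or at a zero of $V$, where $F_u=F_0$. So the two functions are comparable there as well. The bounds on $\omega_u^n$ now follow from the equation.
\end{proof}

\begin{lem}\label{lem:C2}
We have $C^{-1}\omega_0\le\omega_u\le C\omega_0$.
\end{lem}

\begin{proof}
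Write $\omega=\omega_u$, $F=F_u$, $L=L_u$ and $\Theta=\tr_\omega\omega_0$. Norms and traces refer to $\omega$. By Lemma \ref{lem:C0} it suffices to bound $\Theta$.

The Chern--Lu inequality \cite{Lu} states that
\[
\Delta\log\Theta\ge\Theta^{-1}\langle\rho,\omega_0\rangle-C\Theta,
\]
where $C$ depends on an upper bound for the bisectional curvature of $\omega_0$. The equation gives
\[
\rho=\rho(\omega_0)-\tau\,\ddb f+2\ddb\log F_0-2\ddb\log F\ \ge\ -C\omega_0-\frac2F\,\ddb F .
\]
Also $V\Theta=\Delta F_0-\langle\ddb F,\omega_0\rangle$. The terms containing $\ddb F$ cancel in $L\log\Theta$, and $|\Delta F_0|\le C\Theta$. Thus
\begin{equation}\label{eq:CL}
L\log\Theta\ge-C\Theta-C/F_0 .
\end{equation}
Put $\Gamma=|dF_0|^2/F_0$. Using Lemma \ref{lem:C0} and the smoothness of $\ddb\log F_0$, we have
\begin{equation}\label{eq:aux}
Lu=-\Theta+O(1),\qquad LF_0=\Gamma+O(1+F_0\Theta),\qquad L\log F_0=O(\Theta+1/F_0).
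\end{equation}
Expanding $L(qF_0)$ gives
\[
F_0Lq=-\Theta-q\Gamma-2\langle dq,dF_0\rangle+O(1+F_0\Theta).
\]
Let $k=2e^T$ and $\Phi=e^{-kq}$. Since $2\langle dq,dF_0\rangle\ge-kF_0|dq|^2-\Gamma/k$, we obtain
\[
F_0L\Phi\ge k\Phi\big(\Theta+(q-1/k)\Gamma-C-CF_0\Theta\big).
\]
On $\{F_0\le\delta\}$ we have $|dF_0|^2_{\omega_0}=V\sigma=F_0$, so $\Gamma\le\Theta$. There $q-1/k\ge-1+e^{-T}/2$, and therefore
\[
\Theta+(q-1/k)\Gamma\ge\tfrac12e^{-T}\Theta .
\]
On $\{F_0\ge\delta\}$ both $\Theta$ and $\Gamma$ are $O(F_0\Theta)$. Hence, for a uniform $c>0$,
\begin{equation}\label{eq:Phi}
L\Phi\ge c\,\Theta/F_0-C\Theta-C/F_0\qquad\text{on }S_+ .
\end{equation}

For $0<\epsilon\le1$ consider
\[
G_\epsilon=\log\Theta+\Phi-Au+\epsilon\log F_0 .
\]
By \eqref{eq:CL}--\eqref{eq:Phi}, a large uniform constant $A$ gives $LG_\epsilon\ge(c\Theta-C)/F_0$. Since $u\in\U$, the function $\Theta$ is bounded above, so $G_\epsilon$ attains its maximum in $S_+$. At that point $\Theta\le C$. It follows that $G_\epsilon\le C$ everywhere, and we let $\epsilon\to0$.
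\end{proof}

\begin{lem}\label{lem:higher}
For every $k$, the norm of $u$ in $F_0\Lambda^k$ is bounded independently of $\tau$. Moreover $L_u:F_0\Lambda^2\to\Lambda^0$ is an isomorphism.
\end{lem}

\begin{proof}
In a rescaled chart, $\varrho^{-2}u$ and its Laplacian are uniformly bounded, by Lemmas \ref{lem:C0} and \ref{lem:C2}. Hence $\varrho^{-2}u$ is bounded in $C^{1,1/2}$ on smaller sets. It solves a complex Monge--Amp\`ere equation whose right-hand side depends only on first derivatives, and is thus uniformly positive and H\"older continuous. For such an equation, bounds on the solution and its Laplacian give an interior $C^{2,\beta}$ bound for some $\beta>0$ \cite{Wa,TWWY}. Schauder estimates then bound all derivatives. The same argument applies in the fixed charts.

The operator $L=L_u$ is injective by the strong maximum principle, since elements of $F_0\Lambda^2$ vanish along $D$. For surjectivity, note that $\omega_u^n=e^{(\tau-1)f}F_u^2\mu$. As in \eqref{eq:DeltaF}, this gives
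\[
LF_u=-1-(1-\tau)Vf .
\]
Therefore $LF_u\le-\frac12$ on $\{F_0\le\delta'\}$ for some $\delta'>0$.

Given $h\in\Lambda^0$, solve $Lv_j=h$ on $\{F_0\ge1/j\}$ with zero boundary values. The solutions are invariant by uniqueness. Let $M_j$ be the maximum of $|v_j|$ on $\{F_0\ge\delta'\}$. Using $F_u$ as a barrier gives
\[
|v_j|\le C'(M_j+\sup|h|)F_0 ,
\]
with $C'$ independent of $j$. If $M_j$ were unbounded, a subsequence of $v_j/M_j$ would converge to a nonzero solution of $Lv=0$ vanishing along $D$, which is impossible. So a subsequence of $v_j$ converges to a solution of $Lv=h$ with $v=O(F_0)$. Schauder estimates in the rescaled charts give $v\in F_0\Lambda^2$.
\end{proof}

By these lemmas, the set of $\tau$ for which a solution exists in $\U$ is open and closed. We obtain $u\in\U$ with $\M(u)=f$.

For uniqueness, let $u'\in\U$ be another solution. For $\epsilon>0$, the function $u+\int_0^\epsilon F_u\circ\lambda_t\,dt$ lies in $\U$, and $\M$ takes the value $f-\epsilon$ on it. By the comparison principle it is at least $u'$. Letting $\epsilon\to0$ gives $u'\le u$, and by symmetry $u'=u$.

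\subsection{Extension across the divisor}

Let $u$ be the solution just constructed. If $u$ is smooth on $S$, then $\omega_u$ is a K\"ahler metric on $S$ restricting to $\omega_D$. In that case $r_D=0$ by Lemma \ref{lem:expansion}. To finish the proof of Theorem \ref{thm:dirichlet}, we assume from now on that $r_D=0$. By \eqref{eq:f}, $f=O(\sigma^2)$.

\begin{lem}\label{lem:decay}
We have $u\in F_0^\gamma\Lambda^k$ for every $\gamma<2$ and every $k$.
\end{lem}

\begin{proof}
We first show that $q=u/F_0$ tends to zero along $D$. Let $\ell$ be its upper limit along $D$, and choose points $p_j\to D$ with $q(p_j)\to\ell$. Rescale around $p_j$. By Lemma \ref{lem:higher}, a subsequence of $\varrho_j^{-2}u$ converges locally smoothly on $\C^*\times\C^{n-1}$ to a function $\hat u$. At the same time $\varrho_j^{-2}F_0\to\hat\sigma=c|\zeta|^2$ with $c>0$, and $\varrho_j^{-2}\omega_0\to\hat\omega$, the sum of $\ddb\hat\sigma$ and a constant K\"ahler form in $\eta$. The limit equation is
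\[
(\hat\omega+\ddb\hat u)^n=(1+V\hat u/\hat\sigma)^2\,\hat\omega^n .
\]
We have $\hat u\le\ell\hat\sigma$, with equality at some point. At that point $V\hat u=\ell\hat\sigma$ and $\ddb\hat u\le\ell\,\ddb\hat\sigma$. Hence $(1+\ell)^2\le1+\ell$, so $\ell\le0$.

For the lower limit $\ell'$, the same argument gives $(1+\ell')^2\ge1+\ell'$. Since $1+\ell'\ge e^{-T}>0$, we get $\ell'\ge0$. Thus $q\to0$. By interpolation with Lemma \ref{lem:higher}, $|\omega_u-\omega_0|_{\omega_0}\to0$ and $F_u/F_0\to1$ along $D$.

Now write the equation as $\bar Lu=f$, where $\bar L=\int_0^1L_{tu}\,dt$. Near $D$ we have $\Delta_{\omega_0}\sigma=1+O(\sigma)$ and $|d\sigma|^2_{\omega_0}=V\sigma=\sigma$. Therefore
\[
\bar L\sigma^\gamma=\big(\gamma(\gamma-2)+o(1)\big)\sigma^{\gamma-1}.
\]
Fix $1<\gamma<2$. On a small neighbourhood of $D$ and for large $C$, the functions $\pm u-C\sigma^\gamma$ are strict subsolutions. They are nonpositive on the outer boundary and tend to zero along $D$. Hence $|u|\le C\sigma^\gamma$. Schauder estimates for $\bar Lu=f$ in the rescaled charts give the bounds on derivatives.
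\end{proof}

\begin{lem}\label{lem:smooth}
The function $u$ is smooth on $S$.
\end{lem}

\begin{proof}
Work in an adapted chart and put $v=u/s^2$. We regard $v$ as a function of $(y,w)\in\R^6\times\C^{n-1}$, radial in $y$, by setting $s=|y|^2$. In these variables the equation will become nondegenerate. By Lemma \ref{lem:decay},
\begin{equation}\label{eq:v}
|y|^k|\nabla^kv|\le C_{k,\epsilon}|y|^{-\epsilon}\qquad\text{for all }k\ge0,\ \epsilon>0 .
\end{equation}

Let $\vartheta=s\partial_s=\frac12\,y\cdot\nabla_y$, and put $v'=(2+\vartheta)v$ and $v''=(2+\vartheta)^2v$. Then
\[
u_s=sv',\quad(su_s)_s=sv'',\quad u_{sa}=sv'_a,\quad u_{a\bar b}=s^2v_{a\bar b},\quad v''-2v'=\tfrac s4\Delta_yv ,
\]
where $\Delta_y$ is the Euclidean Laplacian of $\R^6$. Consider the collection
\[
Z=\big(v',\ v'',\ y_iv'_a,\ y_iv'_{\bar a},\ |y|^2v_{a\bar b}\big).
\]
Its entries are linear in $v$, with smooth coefficients. The coefficients of first derivatives are $O(|y|)$, and those of second derivatives are $O(|y|^2)$.

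Substitute $\psi=\psi_0+s\psi_1+u$, with $\psi_1=\det g_D$, into \eqref{eq:det}. The mixed derivatives of $u$ enter only through
\[
su_{sa}=\sum_iy_i\,(s\,y_iv'_a)\qquad\text{and}\qquad su_{sa}u_{s\bar b}=\sum_i(s\,y_iv'_a)(s\,y_iv'_{\bar b})
\]
and their conjugates. Hence $\M(u)$ is a smooth function of $(y,w,sZ)$ that vanishes when $sZ=0$. By \eqref{eq:v}, $sZ$ is small near $y=0$. Taylor's formula gives
\[
\M(u)=L_0u+s^2Q(y,w,Z),\qquad Q\text{ smooth},\quad|Q|\le C|Z|^2 .
\]
Linearizing \eqref{eq:det}, we find
\[
L_0u=\frac{(su_s)_s-2u_s}{\psi_1}+s\,a_0\,(su_s)_s+2s\Rea(a^bu_{sb})+a^{a\bar b}u_{a\bar b}.
\]
Here the coefficients are smooth in $(s,w)$, and $a^{a\bar b}=g_D^{a\bar b}$ at $s=0$. Dividing the equation by $s^2$, we arrive at
\begin{equation}\label{eq:lift}
Pv+Q(y,w,Z)=f/s^2,\qquad Pv:=\frac{\Delta_yv}{4\psi_1}+a^{a\bar b}v_{a\bar b}+a_0v''+2\Rea(a^bv'_b).
\end{equation}
The operator $P$ has smooth coefficients and is elliptic near $y=0$. The function $f/s^2$ is smooth because $r_D=0$.

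By \eqref{eq:v}, the functions $v$ and $Q$ are $O(|y|^{-\epsilon})$ for every $\epsilon>0$. The set $\{y=0\}$ has codimension six, so a cut-off argument shows that \eqref{eq:lift} holds across it in the sense of distributions. Since $Q\in L^p$ for every finite $p$, we get $v\in W^{2,p}_{\rm loc}$ for every finite $p$. In particular $v\in C^1$.

The oscillation of $v$ on a ball of radius $|y|/2$ about $(y,w)$ is therefore $O(|y|)$. Interpolating with \eqref{eq:v} for large $k$ gives
\[
|y|^k|\nabla^kv|\le C|y|^{1/2}\qquad\text{for }k=1,2,3 .
\]
It follows that $Z$, and hence $Q$, is of class $C^{0,1/2}$. By Schauder theory, $v\in C^{2,1/2}$.

Now \eqref{eq:lift} is a smooth fully nonlinear equation for $v$. It is elliptic near $y=0$, since the second-order coefficients of $Z$ vanish there. Hence $v$ is smooth in $(y,w)$. Being radial, it is a smooth function of $(s,w)$ by \cite{Wh}. Thus $u=s^2v$ is smooth.
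\end{proof}

This completes the proof of Theorem \ref{thm:dirichlet}.

\subsection{Proof of the main theorem and examples}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:matsushima}. Part (2) follows from Theorem \ref{thm:identity} and Proposition \ref{prop:positive}.

By (2) and Lemma \ref{lem:expansion}, an invariant Gauntlett--Kim metric restricts to a scalar-flat metric on $D$. The restriction is unchanged by the flow $\lambda_t$.

Conversely, let $\omega_D\in\alpha|_D$ be scalar-flat. Theorem \ref{thm:dirichlet} gives an invariant K\"ahler metric $\omega_u\in\alpha$ that restricts to $\omega_D$ and has $\phi=0$. By (2), it is Gauntlett--Kim.

Let $\omega\in\alpha$ be any invariant Gauntlett--Kim metric restricting to $\omega_D$. After pulling back by some $\lambda_t$, it has $\phi=0$. Write $\omega=\omega_0+\ddb u'$ with $u'$ smooth and invariant. Then $u'|_D$ is pluriharmonic, so we may assume that it vanishes. Hence $u'\in\U$, and $u'=u$ by uniqueness. This proves (3). The existence criterion follows from (1) and (3).
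\end{proof}

Let $D$ be any compact connected K\"ahler manifold, and let $S=\PP(\mathcal O\oplus K_D)$, with projection $p:S\to D$. We identify $D$ with the divisor at infinity. The tautological holomorphic volume form on the total space of $K_D$ has a double pole along $D$, so $(S,D)$ is admissible. For a K\"ahler class $\beta$ on $D$ and small $a>0$, the class
\begin{equation}\label{eq:class}
\alpha=p^*\big(\beta+a\,c_1(K_D)\big)+a[D]
\end{equation}
is K\"ahler, and $\alpha|_D=\beta$. For $Y_{2n+1}$ we may take the circle bundle of $\mathcal O(-D)$, which is a square root of $K_S$. This is the unit $S^3$-bundle of $\mathcal O\oplus K_D$ over $D$.

\begin{ex}\label{ex:RS}
Rollin and Singer \cite{RS} proved that the blow-up of $\C\PP^2$ at ten suitably chosen points carries a scalar-flat K\"ahler metric, and that so does every further blow-up. Let $D$ be such a surface, with $b_2(D)=b\ge11$, and let $\beta$ be the scalar-flat class. By Theorem \ref{thm:main}, every K\"ahler class of the form \eqref{eq:class} contains a Gauntlett--Kim metric. The manifold $Y_7$ is simply connected and $b_2(Y_7)=b$. Together with \cite{Kim}, this proves Corollary \ref{cor:intro}(1).
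\end{ex}

\begin{ex}\label{ex:BdB}
Let $\Sigma$ be a curve of genus at least two, and let $E\to\Sigma$ be a semistable bundle of rank two and degree zero. The ruled surface $D=\PP(E)$ is diffeomorphic to $\Sigma\times S^2$, and its K\"ahler cone is that of $\Sigma\times\C\PP^1$. Choose a K\"ahler class $\beta$ with $c_1(D)\cdot\beta=0$. By \cite{BdB,AT}, $\beta$ contains a scalar-flat metric if and only if $E$ is polystable. Hence the class \eqref{eq:class} contains a Gauntlett--Kim metric if and only if $E$ is polystable.

Take for $E$ a nonsplit extension of $\mathcal O$ by a nontrivial line bundle of degree zero. Then $E$ is simple and semistable, but not polystable, so there is no solution. Nevertheless the usual obstructions vanish.
\begin{itemize}
\item We have $c_1(S)^2\cdot\alpha=4\,c_1(D)\cdot\beta=0$. Equivalently, $\int_S\B=0$.
\item The surface $D$ has no holomorphic vector fields. The bundles $K_D^{\pm1}$ have no sections, being nontrivial of degree zero. So the automorphism algebra of $S$ is $\C V$, which is reductive.
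\item The Futaki invariant $\int_SF\B$ vanishes by \eqref{eq:div}.
\end{itemize}
Replacing $E$ by a stable bundle changes neither the smooth manifold, nor its Chern classes, nor $\alpha$ for small $a$, and it produces a solution. This proves Corollary \ref{cor:intro}(2).
\end{ex}

\begin{ex}\label{ex:CY}
Admissible pairs need not be ruled. Let $X$ be a compact connected K\"ahler manifold with a nowhere vanishing holomorphic volume form $\Omega$. Suppose that $\mathbb Z_k$ acts on $X$, and on $\C\PP^1$ by rotating the affine coordinate $\zeta$, so that $d\zeta\wedge\Omega$ is invariant. Let $S$ be a K\"ahler orbifold obtained from $(\C\PP^1\times X)/\mathbb Z_k$ by a $\C^*$-equivariant crepant resolution of the singularities over $\zeta=0$. The fibre $D=X/\mathbb Z_k$ over $\zeta=\infty$ makes $(S,D)$ admissible.

By Yau's theorem, every K\"ahler class on $D$ contains a Ricci-flat metric. Therefore \emph{every} K\"ahler class on $S$ contains a Gauntlett--Kim metric. The case where $X$ is an elliptic curve and $k=2$ is the surface for which a solution is announced in \cite{Br}. The manifolds $S\setminus D$ were used by Sch\"afer \cite{Sc} to construct steady K\"ahler--Ricci solitons.
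\end{ex}

\end{document}
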